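\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\id}{id}
\def\Cb{{\rm C}_{\rm b}}
\def\Ck{{\rm C}_\kappa}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\d{{\rm d}}
\def\epsilon{\varepsilon}

\begin{document}

\title[A Hille--Yosida theorem for convex monotone semigroups]
{A Hille--Yosida theorem for convex monotone semigroups and the convergence of Chernoff-type approximations}
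\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Hille--Yosida theorem for strongly continuous convex monotone semigroups, both on arbitrary Banach lattices and on spaces of continuous functions with the mixed topology. The ordinary generator $A$ of such a semigroup is densely defined, the operators $\id-\lambda A$ are bijective, and $S(t)f=\lim_{n\to\infty}(\id-\frac tnA)^{-n}f$. Hence, the generator determines the semigroup even though its domain need not be invariant, and generators are characterized by their resolvents. Density and uniqueness both fail without convexity. We obtain a necessary and sufficient condition for the convergence of Chernoff-type approximations, and we show that they converge at an algebraic rate if and only if they are consistent at an algebraic rate. The proofs use neither translation invariance nor a comparison principle. As an application, every convex monotone semigroup on the bounded continuous functions of a Polish space which preserves constants is a Nisio semigroup.
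\end{abstract}

\maketitle

\section{Introduction}

In this article, we characterize the generators of strongly continuous convex monotone semigroups. We use this characterization to decide when a Chernoff-type approximation
\begin{equation}\label{eq:intro}
 S(t)f=\lim_{n\to\infty}I\big(\tfrac tn\big)^nf
\end{equation}
converges, and when it does so at an algebraic rate. Limits of this form include monotone schemes for Hamilton--Jacobi--Bellman (HJB) equations, approximations by piecewise constant controls, and limit theorems for nonlinear expectations. Since the work of Barles and Souganidis~\cite{BS}, their convergence has usually been derived from comparison principles. Error bounds for convex equations are due to Krylov~\cite{Kr00} and Barles and Jakobsen~\cite{BJ}. Blessing, Jiang, Kupper and Liang~\cite{BJKL}, whose paper is our starting point, proved such bounds directly for convex monotone semigroups. Sharper bounds have since been found in special cases, see, e.g., Song~\cite{Song}. All these results give sufficient conditions and depend on smooth test functions on $\R^d$. For linear semigroups, there are necessary and sufficient conditions on every Banach space, see~\cite[Chapter~1]{EK}. They rest on the Hille--Yosida theorem, which attaches to every semigroup a densely defined generator and a resolvent.

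Only half of the linear theory survives for nonlinear contractions. Crandall and Liggett~\cite{CL} constructed a semigroup from given resolvents, and Brezis and Pazy~\cite{BP} showed that convergence of resolvents implies~\eqref{eq:intro}. The way back from the semigroup to an operator is known in Hilbert spaces, see K\=omura~\cite{Ko} and Crandall and Pazy~\cite{CP}, and in suitably smooth Banach spaces, see Baillon~\cite{Ba} and Reich~\cite{Re}. In spaces of continuous functions, however, the generator can have empty domain~\cite{CL}. For convex semigroups on $L^p$-like spaces, Denk, Kupper and Nendel~\cite{DKN21} proved that the generator determines the semigroup provided that its domain is dense. On spaces of continuous functions they found that the domain is typically not invariant~\cite{DKN23}. Uniqueness was therefore established for extensions of the generator, in particular for the $\Gamma$-generator of Blessing et al.~\cite{BDKN}, and the approximation results in~\cite{BJKL,BKN,FKN} are built on this extension. Resolvents have been constructed for particular semigroups by means of control representations, see Bensoussan and Robin~\cite{BR}, Feng and Kurtz~\cite{FK} and Kraaij~\cite{Kra}. To our knowledge, it has remained open whether the ordinary generator of a general convex monotone semigroup is densely defined, and whether it determines the semigroup.

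We answer both questions affirmatively. In fact, the Hille--Yosida theorem holds in its linear form, with the ordinary generator, see Theorem~\ref{thm:HY}. The framework covers all Banach lattices as well as the mixed topology used in~\cite{BJKL}. The main step is the construction of the resolvent without any compactness. For the affine map $Dv:=\rho v+(1-\rho)f$, convexity gives the one-sided commutator estimate
\[ I(h)Dv\leq DI(h)v+(1-\rho)\big(I(h)f-f\big), \]
whose error term does not depend on $v$. This estimate traps the resolvent of a fine scheme from both sides by the resolvent of a coarse one. A second use of convexity shows that the limit belongs to the domain of the ordinary generator.

The same argument applies to every convergent scheme. It yields a necessary and sufficient condition for~\eqref{eq:intro}, see Theorem~\ref{thm:cher}, and a quantitative version of this equivalence, see Theorem~\ref{thm:rate}. The latter loses a power in each direction. It identifies the schemes that have an algebraic rate, on an arbitrary state space, but it does not improve the known exponents for particular schemes.

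The abstract results are then applied to Nisio semigroups, that is, to upper envelopes of families of Markov semigroups, see Nisio~\cite{Ni} and Nendel and R\"ockner~\cite{NR}. These have served as the main source of examples. We show that, once running costs are allowed, there are no others: every convex monotone semigroup on $\Cb(E)$ which preserves constants is of this form, see Theorem~\ref{thm:nisio}. The closest earlier result is the representation by penalty functions on path space due to Criens and Kupper~\cite{CK}. Our representation uses only stationary Markov dynamics, switched at deterministic times, and comes with a bound in terms of the number of switches. We also identify the domain of the generator for HJB equations, prove a perturbation theorem, and show that convexity cannot be dropped.

Section~\ref{sec:main} contains the setup and the main results, which are proved in Section~\ref{sec:proof}. The applications are in Section~\ref{sec:examples}, and some elementary estimates are collected in Appendix~\ref{app}.

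\section{Setup and main results}
\label{sec:main}

Let $X$ be a Banach lattice and let $\P$ be a directed family of lattice seminorms on $X$ with $\|f\|=\sup_{p\in\P}p(f)$. We say that a sequence converges (is Cauchy) if it is bounded in norm and converges (is Cauchy) with respect to every $p\in\P$. We assume that all Cauchy sequences converge. Limits, continuity and closedness refer to this convergence unless the norm is mentioned. A set is dense if every element of $X$ is the limit of a sequence in it. Note that the positive cone and the balls $\{\|f\|\leq r\}$ are closed. We have two cases in mind.
\begin{itemize}[leftmargin=3em]
 \item[(N)] $X$ is any Banach lattice and $\P=\{\|\cdot\|\}$.
 \item[(M)] $E$ is a metric space, $\kappa\colon E\to(0,1]$ is continuous, and $X=\Ck(E)$ consists of all continuous functions with $\|f\|:=\sup_E|f|\kappa<\infty$. The seminorms are $p_K(f):=\sup_K|f|\kappa$ for compact $K\subset E$. This gives the convergent sequences of the mixed topology.
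\end{itemize}

Denote by $\C(L)$ the set of all convex monotone operators $\Phi\colon X\to X$ with $\Phi0=0$ and $\|\Phi f-\Phi g\|\leq L\|f-g\|$ for all $f,g\in X$. A composition of such operators is again convex and monotone. A family of operators is called \emph{tight} if, for all $p\in\P$ and $r,\epsilon>0$, there exist $q\in\P$ and $\delta>0$ such that every member $\Phi$ satisfies
\[ p(\Phi f)\leq\epsilon\quad\mbox{whenever}\quad\|f\|\leq r\mbox{ and }q(f)\leq\delta. \]
In case (N), every subset of $\C(L)$ is tight. In case (M) with $E=\R^d$, tightness follows from uniform continuity from above, as one sees from the functions $r\kappa(x)^{-1}\min\{1,k^{-1}+(|x|-k)^+\}$, which decrease to zero as $k\to\infty$. Hence, the semigroups and schemes of~\cite[Assumption~2.3 and Theorem~2.4]{BJKL} are covered by the definitions below. Throughout, we fix $\omega\geq0$ and put $\lambda_0:=(1+8\omega)^{-1}$ and $1/0:=\infty$.

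\subsection{Generation of convex monotone semigroups}

\begin{definition}
 A \emph{convex monotone semigroup of type $\omega$} is a family of operators $S(t)\in\C(e^{\omega t})$, $t\geq0$, with $S(0)=\id$ and $S(s+t)=S(s)S(t)$ such that $t\mapsto S(t)f$ is continuous for every $f\in X$ and $\{S(t)\colon t\leq T\}$ is tight for every $T$. Its \emph{generator} is
 \[ Af:=\lim_{h\downarrow0}\frac{S(h)f-f}{h}, \]
 defined on the set $D(A)$ of all $f$ for which this limit exists.
\end{definition}

\begin{theorem}\label{thm:HY}
 An operator $A\colon D(A)\subset X\to X$ is the generator of a convex monotone semigroup of type $\omega$ if and only if the following conditions hold:
 \begin{enumerate}
  \item $D(A)$ is dense.
  \item For every $\lambda\in(0,1/\omega)$, the map $\id-\lambda A\colon D(A)\to X$ is bijective and its inverse $R(\lambda)$ belongs to $\C((1-\lambda\omega)^{-1})$.
  \item For every $T$, the family $\{R(\lambda)^k\colon\lambda\leq\lambda_0,\ k\lambda\leq T\}$ is tight.
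 \end{enumerate}
 The semigroup is uniquely determined by $A$ and given by
 \begin{equation}\label{eq:exp}
  S(t)f=\lim_{n\to\infty}R\big(\tfrac tn\big)^nf\quad\mbox{for all }t>0\mbox{ and }f\in X.
 \end{equation}
 Moreover, there is a constant $C$ depending only on $\omega$ and $T$ such that
 \begin{equation}\label{eq:euler}
  \big\|S(t)f-R\big(\tfrac tn\big)^nf\big\|\leq C\sup_{s\leq t/\sqrt n}\|S(s)f-f\|
 \end{equation}
 for all $f\in X$, $t\in(0,T]$ and $n\geq(t/\lambda_0)^2$.
\end{theorem}

Condition~(iii) is redundant in case (N). In this case, as in the linear theory, the Lipschitz bound on the semigroup can be replaced by a growth bound.

\begin{corollary}\label{cor:growth}
 In case {\rm(N)}, let $(S(t))_{t\geq0}$ be a strongly continuous semigroup of convex monotone operators with $\|S(t)f\|\leq Me^{\omega t}\|f\|$. Then its generator is densely defined and~\eqref{eq:exp} holds. Suitable constants $M$ and $\omega$ always exist if the operators are sublinear.
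\end{corollary}

\subsection{Chernoff-type approximations}

\begin{definition}
 A \emph{scheme of type $\omega$} consists of step sizes $h_n\in(0,\lambda_0]$ with $h_n\to0$ and operators $I_n\in\C(L_n)$, where $L_n:=(1-\omega h_n)^{-1}$, such that $\{I_n^k\colon n\in\N,\ kh_n\leq T\}$ is tight for every $T$. We put $A_n:=(I_n-\id)/h_n$ and define the \emph{graph limit}
 \[ B:=\big\{(u,g)\in X\times X\colon u_n\to u\mbox{ and }A_nu_n\to g\mbox{ for some sequence }(u_n)\big\}. \]
\end{definition}

\begin{theorem}\label{thm:cher}
 For a scheme of type $\omega$, the following statements are equivalent:
 \begin{enumerate}
  \item There is a convex monotone semigroup $(S(t))_{t\geq0}$ of type $\omega$ with
  \[ \lim_{n\to\infty}\sup_{t\leq T}p\big(I_n^{\lfloor t/h_n\rfloor}f-S(t)f\big)=0\quad\mbox{for all }f\in X,\ p\in\P\mbox{ and }T\geq0. \]
  \item The set $\{u\colon(u,g)\in B\}$ is dense, and so is $\{u-\lambda g\colon(u,g)\in B\}$ for some $\lambda\in(0,1/\omega)$.
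 \end{enumerate}
 In this case, $B$ is the graph of the generator $A$ of the semigroup, $\id-\lambda A$ is bijective, and $(\id-\lambda A_n)^{-1}f\to(\id-\lambda A)^{-1}f$ for all $\lambda\in(0,1/\omega)$ and $f\in X$.
\end{theorem}

The convergence in~(i) under condition~(ii) is a version of the theorem of Brezis and Pazy~\cite{BP}. The new parts are the necessity of~(ii) and the identification of $B$ with the ordinary generator. In particular, $B$ is single-valued.

\subsection{Convergence rates}

Rates can only be expected on a class of regular data.

\begin{assumption}\label{ass:rate}
 The scheme satisfies the equivalent conditions of Theorem~\ref{thm:cher}. The set $\D$ is a closed convex symmetric subset of the unit ball of $X$, and there exist $c\geq0$, $\alpha\in(0,1]$ and $\beta\geq1$ such that, for all $r\geq1$ and $n\in\N$,
 \begin{enumerate}
  \item $I_n$ maps $r\D$ into $L_nr\D$,
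  \item $\|I_n^kf-f\|\leq cr^\beta(kh_n)^\alpha$ for all $f\in r\D$ and $kh_n\leq1$.
 \end{enumerate}
\end{assumption}

In the setting of~\cite{BJKL}, one takes for $\D$ the $1$-Lipschitz functions bounded by $1$, and~(ii) is a time regularity estimate of the kind proved in~\cite[Corollary~2.12]{BJKL}. We define the approximation error and the consistency error by
\begin{align*}
 e_n(r)&:=\sup\big\{\|I_n^kf-S(kh_n)f\|\colon f\in r\D,\ kh_n\leq1\big\},\\
 d_n(r)&:=\sup\Big\{\inf_{v\in X}\big(\|v-u\|+\|A_nv-Au\|\big)\colon u\in D(A)\mbox{ with }u,Au\in r\D\Big\}.
\end{align*}

\begin{theorem}\label{thm:rate}
 Under Assumption~\ref{ass:rate}, there is a constant $C$ depending only on $\omega$, $c$ and $\beta$ such that, for all $r\geq1$, $n\in\N$ and $H\in[h_n,\lambda_0^2]$,
 \begin{align}
  d_n(r)&\leq C\big(r^\beta H^\alpha+H^{-1}e_n(Cr)\big),\label{eq:d}\\
  e_n(r)&\leq C\big(r^\beta H^{\alpha/2}+H^{-1}d_n(Cr/H)\big).\label{eq:e}
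 \end{align}
 Consequently, for $b\geq\beta$ and $\gamma\in(0,1]$, the following holds uniformly in $r\geq1$ as $n\to\infty$:
 \begin{enumerate}
  \item If $e_n(r)=O(r^bh_n^\gamma)$, then $d_n(r)=O\big(r^bh_n^{\alpha\gamma/(1+\alpha)}\big)$.
  \item If $d_n(r)=O(r^bh_n^\gamma)$, then $e_n(r)=O\big(r^bh_n^{\alpha\gamma/(2+\alpha+2b)}\big)$.
 \end{enumerate}
\end{theorem}

\section{Proof of the main results}
\label{sec:proof}

By Corollary~\ref{cor:tight}, a tight subset of $\C(L)$ is uniformly equicontinuous on bounded sets. We use this repeatedly.

\subsection{Discrete resolvents}

Let $I\in\C(L)$ with $L\geq1$ and let $\rho\in(0,1)$ with $\rho L<1$. For $f\in X$, denote by $Q(I,\rho)f$ the unique solution of
\[ u=\rho Iu+(1-\rho)f. \]
The fixed point iteration shows that $Q(I,\rho)\in\C(\ell)$, where $\ell:=\frac{1-\rho}{1-\rho L}$. For every $m\in\N$, we have
\begin{equation}\label{eq:ell}
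 \frac{1-\rho^m}{1-(\rho L)^m}\leq\ell\quad\mbox{and}\quad\frac{\rho^m}{1-\rho^m}\leq\frac{\rho}{m(1-\rho)}.
\end{equation}
In particular, $Q(I^m,\rho^m)\in\C(\ell)$.

Given a scheme and $\lambda\in(0,1/\omega)$, put $\rho_n:=\lambda/(\lambda+h_n)$. Then $\rho_nL_n<1$ for large $n$, and for all $n$ if $\lambda\leq\lambda_0$. For these $n$,
\[ R_n(\lambda):=Q(I_n,\rho_n)=(\id-\lambda A_n)^{-1}\in\C(\ell_n)\quad\mbox{with}\quad\ell_n=(1-\lambda\omega L_n)^{-1}. \]
For $h_n\leq\lambda\leq\lambda_0$, the choice of $\lambda_0$ gives
\begin{equation}\label{eq:const}
 L_n\leq e^{2\omega h_n},\qquad\ell_n\leq e^{2\omega\lambda},\qquad\rho_nL_n\leq e^{-h_n/(4\lambda)}.
\end{equation}

\begin{lemma}\label{lem:jensen}
 Let $Q:=Q(I,\rho)$ and $f\in X$. For every $m\in\N$,
 \begin{equation}\label{eq:jensen}
  Qf\leq\rho^mI^mQf+(1-\rho)\sum_{j=0}^{m-1}\rho^jI^jf.
 \end{equation}
 Let $Z_k$ be the sum of $k$ independent random variables which take the value $j\in\N_0$ with probability $(1-\rho)\rho^j$. Then, for every $J>0$,
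 \begin{equation}\label{eq:laplace}
  Q^kf\leq\E[I^{Z_k}f]\quad\mbox{and}\quad\E\big[L^{Z_k};Z_k>J\big]\leq\frac{k\rho L\ell^{k+1}}{(1-\rho)J}.
 \end{equation}
 In particular, for every $p\in\P$,
 \begin{equation}\label{eq:tight}
  p(Q^kf)\leq\max_{j\leq J}p(I^j|f|)+\frac{k\rho L\ell^{k+1}}{(1-\rho)J}\|f\|.
 \end{equation}
\end{lemma}
\begin{proof}
 Convexity of $I^j$ gives $I^jQf\leq\rho I^{j+1}Qf+(1-\rho)I^jf$, and~\eqref{eq:jensen} follows by induction. Letting $m\to\infty$ yields the first part of~\eqref{eq:laplace} for $k=1$. The general case follows by induction from monotonicity and Jensen's inequality for the operators $I^j$, all series being absolutely convergent in norm. The second part is Markov's inequality, because $\E[Z_kL^{Z_k}]=k\rho L\ell^{k+1}/(1-\rho)$. Finally, $|Q^kf|\leq Q^k|f|$ implies~\eqref{eq:tight}.
\end{proof}

The next lemma is the key to the article. It compares the resolvent of $I$ with the resolvent of the coarser operator $I^m$, and it requires only a one-sided bound on $f$.

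\begin{lemma}\label{lem:key}
 For all $f\in X$ and $m\in\N$,
 \[ \|Q(I,\rho)f-Q(I^m,\rho^m)f\|\leq2\ell m\big(L^m\|(If-f)^+\|+(1-\rho)\|f\|\big). \]
\end{lemma}
\begin{proof}
 Put $u:=Q(I,\rho)f$, $w:=Q(I^m,\rho^m)f$ and $a:=mL^m\|(If-f)^+\|$. By Corollary~\ref{cor:tight}(i), we have $\|(I^jf-f)^+\|\leq a$ for $j\leq m$. Subtracting the equation for $w$ from~\eqref{eq:jensen} gives
 \[ u-w\leq\rho^m(I^mu-I^mw)+(1-\rho)\sum_{j=0}^{m-1}\rho^j(I^jf-f). \]
 Hence, $\|(u-w)^+\|\leq(\rho L)^m\|(u-w)^+\|+(1-\rho^m)a$, and~\eqref{eq:ell} yields $\|(u-w)^+\|\leq\ell a$.

 For the other direction, put $z_j:=\rho^ju+(1-\rho^j)f$. Convexity and the equation for $u$ imply
 \[ Iz_{j+1}\leq\rho^{j+1}Iu+(1-\rho^{j+1})If=z_j+(1-\rho^{j+1})(If-f). \]
 We apply $I^j$ and sum over $j<m$. Since $z_0=u$, this gives $\|(I^mz_m-u)^+\|\leq(1-\rho^m)a$. Furthermore,
 \[ w-z_m=\rho^m(I^mw-I^mz_m)+\rho^m(I^mz_m-u), \]
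 so that $\|(w-z_m)^+\|\leq\ell a$ as before. It remains to note that
 \[ \|z_m-u\|=(1-\rho^m)\|f-u\|\leq2\ell m(1-\rho)\|f\|.\qedhere \]
\end{proof}

Elements with a one-sided bound are produced by averaging along an orbit. Indeed, by convexity,
\begin{equation}\label{eq:average}
 \bar f:=\frac1M\sum_{j=0}^{M-1}I^jf\quad\mbox{satisfies}\quad I\bar f-\bar f\leq\frac{I^Mf-f}{M}.
\end{equation}

The last lemma of this subsection does not use convexity. It is a variant of the estimates of Crandall and Liggett~\cite{CL}, and we include the proof for completeness.

\begin{lemma}\label{lem:CL}
 Consider a scheme, let $h_n\leq\lambda\leq\mu\leq\lambda_0$ and $kh_n,j\lambda\leq T$, and put $\sigma_{j,k}^2:=(kh_n-j\lambda)^2+kh_n^2+j\lambda^2$. Then, for every $f\in X$,
 \begin{align}
  \|I_n^kf-R_n(\lambda)^jf\|&\leq C\sigma_{j,k}\|A_nf\|,\label{eq:CL1}\\
  \|I_n^kf-R_n(\lambda)^jf\|&\leq C\Big(1+\frac{\sigma_{j,k}}{\mu}\Big)\max_{ih_n\leq\mu}\|I_n^if-f\|,\label{eq:CL2}
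 \end{align}
 where $C$ depends only on $\omega$ and $T$.
\end{lemma}
\begin{proof}
 We drop the index $n$ on $I$, $h$, $L$, $\ell$ and $\rho$. The left-hand side $a_{j,k}$ satisfies
 \[ a_{j,k}\leq\rho La_{j,k-1}+(1-\rho)a_{j-1,k}\quad\mbox{for }j,k\geq1. \]
 Moreover, $a_{0,k}\leq khL^k\|A_nf\|$, and $a_{j,0}\leq j\lambda\ell^j\|A_nf\|$ because $f=R_n(\lambda)(f-\lambda A_nf)$. The relation $\rho h=(1-\rho)\lambda$ gives $\rho\sigma_{j,k-1}^2+(1-\rho)\sigma_{j-1,k}^2=\sigma_{j,k}^2$. By induction and concavity of the square root, $a_{j,k}\leq L^k\ell^j\sigma_{j,k}\|A_nf\|$. Together with~\eqref{eq:const}, this is~\eqref{eq:CL1}.

 Let $v:=R_n(\mu)f$, let $m:=\lfloor\mu/h\rfloor$ and let $\eta$ be the maximum in~\eqref{eq:CL2}. With $\rho$ and $\ell$ now belonging to $\mu$, we have $\|v-I^if\|\leq\rho L\|v-I^{i-1}f\|+(1-\rho)\eta$ for $1\leq i\leq m$. Therefore,
 \[ \|v-f\|\leq\|v-I^mf\|+\eta\leq(\rho L)^m\|v-f\|+(\ell+1)\eta. \]
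 Since $(\rho L)^m\leq e^{-1/8}$ by~\eqref{eq:const}, we obtain $\mu\|A_nv\|=\|v-f\|\leq C\eta$. Applying~\eqref{eq:CL1} to $v$ and using the Lipschitz bounds for $I^k$ and $R_n(\lambda)^j$ proves~\eqref{eq:CL2}.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:cher}, {\rm(i)}$\Rightarrow${\rm(ii)} and the additional claims]
 Assume~(i). By equicontinuity,
 \begin{equation}\label{eq:contconv}
  I_n^{k_n}f_n\to S(t)f\quad\mbox{whenever }k_nh_n\to t\mbox{ and }f_n\to f.
 \end{equation}
 Fix $\lambda\in(0,1/\omega)$ and put $R_{n,m}:=Q(I_n^m,\rho_n^m)$. We apply~\eqref{eq:tight} to $R_{n,m}$ with $k=1$ and $J=T/(mh_n)$. In view of~\eqref{eq:ell}, this gives
 \[ p(R_{n,m}f)\leq\max_{jh_n\leq T}p(I_n^j|f|)+\lambda L_n^m\ell_n^2\|f\|/T\quad\mbox{for all }T>0. \]
 Hence, the operators $R_{n,m}$ with $n$ large and $mh_n\leq1$ form a tight family. This argument applies to every scheme.

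 First, we show that $R_n(\lambda)f$ converges for every $f\in X$. Let $p\in\P$ and $\epsilon>0$. For $\delta\in(0,1]$, let $\bar f_n$ be the average~\eqref{eq:average} with $I=I_n$ and $M=\lceil\delta/h_n\rceil$. With a constant $C$ that does not depend on $n$ or $\delta$,
 \[ \|\bar f_n\|\leq C,\qquad\|(I_n\bar f_n-\bar f_n)^+\|\leq\frac{Ch_n}{\delta},\qquad\limsup_{n\to\infty}q(\bar f_n-f)\leq\sup_{t\leq\delta}q(S(t)f-f) \]
 for all $q\in\P$. By equicontinuity, we can fix $\delta$ such that $p(R_{n,m}\bar f_n-R_{n,m}f)\leq\epsilon$ for all large $n$ and all $m\leq1/h_n$. For $H\in(0,1]$ and $m_n:=\lfloor H/h_n\rfloor$, Lemma~\ref{lem:key} applied to $\bar f_n$ yields
 \[ \limsup_{n\to\infty}p\big(R_n(\lambda)f-R_{n,m_n}f\big)\leq2\epsilon+\frac{CH}{\delta}, \]
 where $C$ does not depend on $H$. The element $R_{n,m_n}f$ is the fixed point of $v\mapsto\rho_n^{m_n}I_n^{m_n}v+(1-\rho_n^{m_n})f$. The Lipschitz constants of these maps tend to $e^{H(\omega-1/\lambda)}<1$. By~\eqref{eq:contconv} and Lemma~\ref{lem:fixed}, the sequence $(R_{n,m_n}f)_n$ converges. Since $H$ and $\epsilon$ are arbitrary, $(R_n(\lambda)f)_n$ is Cauchy. Denote its limit by $R(\lambda)f$. From $A_nR_n(\lambda)f=(R_n(\lambda)f-f)/\lambda$ we obtain
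 \begin{equation}\label{eq:range}
  \Big(R(\lambda)f,\frac{R(\lambda)f-f}{\lambda}\Big)\in B\quad\mbox{for all }f\in X.
 \end{equation}

 Second, we show that $B$ is contained in the graph of $A$. Let $u_n\to u$ and $g_n:=A_nu_n\to g$. For $t\in(0,1]$ and $k_n:=\lfloor t/h_n\rfloor$,
 \[ I_n^{k_n}u_n-u_n=h_n\sum_{j=0}^{k_n-1}\frac{I_n^j(u_n+h_ng_n)-I_n^ju_n}{h_n}. \]
 In particular, $\|S(t)u-u\|\leq Ct$. By Lemma~\ref{lem:convex}, the distance in $p$ between the $j$-th summand and $g_n$ is at most
 \[ \frac1N\Big(p\big(I_n^j(Ng_n)-Ng_n\big)+p\big(I_n^j(-Ng_n)+Ng_n\big)+C\Big) \]
 for every $N\geq2$, where $C$ does not depend on $n$, $j$ or $N$. Letting $n\to\infty$ gives
 \[ p\Big(\frac{S(t)u-u}{t}-g\Big)\leq\frac1N\sup_{s\leq t}\Big(p\big(S(s)(Ng)-Ng\big)+p\big(S(s)(-Ng)+Ng\big)\Big)+\frac CN. \]
 We let $t\downarrow0$ and then $N\to\infty$, and conclude that $u\in D(A)$ and $Au=g$.

 Third, we show that $\id-\lambda A$ is injective. The operators $S(h_n)$ form a scheme. Let $\tilde A_n$ and $\tilde R_n(\lambda)$ be its discrete generators and resolvents. If $u,v\in D(A)$ satisfy $u-\lambda Au=v-\lambda Av$, then equicontinuity implies
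 \[ u-v=\tilde R_n(\lambda)(u-\lambda\tilde A_nu)-\tilde R_n(\lambda)(v-\lambda\tilde A_nv)\to0. \]
 Together with~\eqref{eq:range} and the second step, this proves that $B$ is the graph of $A$ and that $\id-\lambda A$ is bijective with inverse $R(\lambda)$.

 Finally, let $\lambda\leq\lambda_0$. Since $-R_n(\lambda)(-f)\leq R_n(\lambda)f$, inequality~\eqref{eq:laplace} for $f$ and $-f$ gives
 \[ |R_n(\lambda)f-f|\leq\E\big[|I_n^{Z_1}f-f|+|I_n^{Z_1}(-f)+f|\big]. \]
 We split the expectation at $Z_1=\delta/h_n$ and let $n\to\infty$. For every $\delta>0$, this yields
 \[ p(R(\lambda)f-f)\leq\sup_{t\leq\delta}\big(p(S(t)f-f)+p(S(t)(-f)+f)\big)+\frac{C\lambda}{\delta}\|f\|. \]
 Hence, $R(\lambda)f\to f$ as $\lambda\downarrow0$, and $D(A)$ is dense.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:cher}, {\rm(ii)}$\Rightarrow${\rm(i)}]
 Let $\mu\in(0,1/\omega)$ be a parameter for which the range condition in~(ii) holds. If $u_n\to u$ and $A_nu_n\to g$, then $u_n=R_n(\mu)(u_n-\mu A_nu_n)$, and equicontinuity implies $R_n(\mu)(u-\mu g)\to u$. Thus, $R_n(\mu)$ converges on a dense set and therefore on $X$. The element $R_n(\lambda)f$ is the fixed point of
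 \[ v\mapsto R_n(\mu)\big(\tfrac\mu\lambda f+(1-\tfrac\mu\lambda)v\big). \]
 For $\mu/(2-\mu\omega)<\lambda\leq\mu$ and large $n$, these maps are contractions with a common constant. Lemma~\ref{lem:fixed} shows that $R_n(\lambda)f$ converges. By repeating this argument, we obtain convergence for all $\lambda\in(0,\mu]$. Consequently, $(R_n(\lambda)^jf_n)_n$ converges for every $j$ and every convergent sequence $(f_n)$.

 Let again $u_n\to u$ and $A_nu_n\to g$. For small $\lambda$ and $h_n\leq\lambda$, inequality~\eqref{eq:CL1} gives
 \[ \sup_{t\leq T}\big\|I_n^{\lfloor t/h_n\rfloor}u_n-R_n(\lambda)^{\lfloor t/\lambda\rfloor}u_n\big\|\leq C\sqrt\lambda. \]
 For fixed $\lambda$, only finitely many powers of $R_n(\lambda)$ occur. Hence, $I_n^{\lfloor t/h_n\rfloor}u_n$ is Cauchy, uniformly in $t\in[0,T]$. Its limit is Lipschitz continuous in $t$, since $\|I_n^{k+1}u_n-I_n^ku_n\|\leq Ch_n$ for $kh_n\leq T$. By equicontinuity and density,
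 \[ S(t)f:=\lim_{n\to\infty}I_n^{\lfloor t/h_n\rfloor}f \]
 exists for every $f\in X$, uniformly on bounded time intervals, and is continuous in $t$. Convexity, monotonicity, the Lipschitz bound $e^{\omega t}$ and tightness pass to the limit. Property~\eqref{eq:contconv} holds as well, and it implies the semigroup law.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HY} and Corollary~\ref{cor:growth}}

\begin{proof}[Proof of Theorem~\ref{thm:HY}]
 Let $A$ be the generator of a convex monotone semigroup of type $\omega$. The scheme $I_n:=S(h_n)$ satisfies Theorem~\ref{thm:cher}(i). This gives conditions~(i) and~(ii). Letting $n\to\infty$ in~\eqref{eq:tight} with $J=T'/h_n$, we obtain
 \[ p(R(\lambda)^kf)\leq\sup_{t\leq T'}p(S(t)|f|)+\frac{k\lambda e^{2\omega(k+1)\lambda}}{T'}\|f\|\quad\mbox{for all }T'>0\mbox{ and }\lambda\leq\lambda_0, \]
 which implies~(iii). In the same way,~\eqref{eq:CL2} gives
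 \begin{equation}\label{eq:CL3}
  \|S(t)f-R(\lambda)^jf\|\leq C\bigg(1+\frac{\sqrt{(t-j\lambda)^2+j\lambda^2}}{\mu}\bigg)\sup_{s\leq\mu}\|S(s)f-f\|
 \end{equation}
 for $\lambda\leq\mu\leq\lambda_0$ and $t,j\lambda\leq T$. The choice $j=n$, $\lambda=t/n$ and $\mu=t/\sqrt n$ proves~\eqref{eq:euler}. For $f\in D(A)$, the right-hand side of~\eqref{eq:euler} tends to zero. Formula~\eqref{eq:exp} extends to all $f\in X$ by density and equicontinuity. In particular, $A$ determines the semigroup.

 Conversely, let $A$ satisfy~(i)--(iii). Then $I_n:=R(h_n)$ is a scheme of type $\omega$. For $u\in D(A)$, the elements $u_n:=u-h_nAu$ satisfy $u_n\to u$ and $A_nu_n=Au$. Hence, the graph limit contains the graph of $A$, and Theorem~\ref{thm:cher} provides a semigroup whose generator $\tilde A$ extends $A$. Since $\id-\lambda A$ is surjective and $\id-\lambda\tilde A$ is injective, $\tilde A=A$.
\end{proof}

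\begin{proof}[Proof of Corollary~\ref{cor:growth}]
 We adapt Feller's renorming and define
 \[ \|f\|_*:=\sup_{t\geq0}\,\sup_{N\geq1}\,\frac{e^{-\omega t}}{N}\big\|S(t)(N|f|)\big\|. \]
 By convexity, $S(t)(N|f|)/N$ is nonnegative and nondecreasing in $N$, so the inner supremum is a limit. It follows that $\|\cdot\|_*$ is a lattice norm with $\|f\|\leq\|f\|_*\leq M\|f\|$. For $f\geq0$ and $N\geq1$, we have $NS(s)f\leq S(s)(Nf)$ and thus $\|S(s)f\|_*\leq e^{\omega s}\|f\|_*$. Lemma~\ref{lem:convex} gives $|S(s)f-S(s)g|\leq(S(s)(N|f-g|)+z)/N$, where $z$ does not depend on $N$. Letting $N\to\infty$ shows that the semigroup is of type $\omega$ for $\|\cdot\|_*$, and Theorem~\ref{thm:HY} applies.

 Now let the operators be sublinear. It suffices to bound them on the unit ball, uniformly for $t\leq1$. If this failed, there would be $t_n\leq1$ and $f_n\geq0$ with $\|f_n\|\leq1$ and $\|S(t_n)f_n\|\geq n^3$. Then $f:=\sum_nf_n/n^2$ would satisfy $\|S(t_n)f\|\geq n$, which contradicts the continuity of $t\mapsto S(t)f$.
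\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
 In the limit, Assumption~\ref{ass:rate} gives $S(t)(r\D)\subset e^{\omega t}r\D$ and $\|S(t)f-f\|\leq cr^\beta t^\alpha$ for $f\in r\D$ and $t\leq1$. If $I$ maps $r\D$ into $Lr\D$ for all $r\geq1$, then $Q(I,\rho)$ maps $r\D$ into $\ell r\D$, because the fixed point iteration leaves this closed set invariant. Hence, $R(\lambda)(r\D)\subset(1-\lambda\omega)^{-1}r\D$.

 To prove~\eqref{eq:d}, we may assume that $H=mh_n$ with $m\in\N$. Let $u,Au\in r\D$ and put
 \[ f:=u-\lambda_0Au\in2r\D,\qquad v:=R_n(\lambda_0)f,\qquad\rho:=\frac{\lambda_0}{\lambda_0+h_n},\qquad\sigma:=e^{-H/\lambda_0}. \]
 Since $A_nv-Au=(v-u)/\lambda_0$, it suffices to estimate $\|v-u\|$. The average~\eqref{eq:average} with $I=I_n$ and $M=m$ satisfies $\|\bar f-f\|+m\|(I_n\bar f-\bar f)^+\|\leq Cr^\beta H^\alpha$. Lemma~\ref{lem:key} applied to $\bar f$ therefore yields
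 \[ \|v-Q(I_n^m,\rho^m)f\|\leq Cr^\beta H^\alpha. \]
 The same estimate holds for the scheme $S(H/M)$ with $M$ in place of $m$. Letting $M\to\infty$ gives
 \[ \|u-w\|\leq Cr^\beta H^\alpha,\quad\mbox{where}\quad w:=Q(S(H),\sigma)f\in Cr\D. \]
 Since $|\rho^m-\sigma|\leq Hh_n/\lambda_0^2$, we have
 \[ \|\rho^mI_n^mw+(1-\rho^m)f-w\|\leq e_n(Cr)+CHh_nr. \]
 By~\eqref{eq:const}, the map defining $Q(I_n^m,\rho^m)f$ is a contraction with constant $e^{-H/(4\lambda_0)}$. Thus, $\|Q(I_n^m,\rho^m)f-w\|\leq C(H^{-1}e_n(Cr)+h_nr)$. The three estimates prove~\eqref{eq:d}.

 To prove~\eqref{eq:e}, let $f\in r\D$, $kh_n\leq1$ and $j:=\lfloor kh_n/H\rfloor$. Inequalities~\eqref{eq:CL2} and~\eqref{eq:CL3} with $\lambda=H$ and $\mu=\sqrt H$ give
 \[ \|I_n^kf-R_n(H)^jf\|+\|S(kh_n)f-R(H)^jf\|\leq Cr^\beta H^{\alpha/2}. \]
 For $1\leq i\leq j$, both $u_i:=R(H)^if$ and $Au_i=(u_i-u_{i-1})/H$ belong to $(Cr/H)\D$, where $u_0:=f$. For every $v\in X$,
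 \begin{align*}
  \|R_n(H)u_{i-1}-u_i\|&\leq\|R_n(H)(u_i-HAu_i)-R_n(H)(v-HA_nv)\|+\|v-u_i\|\\
  &\leq C\big(\|v-u_i\|+\|A_nv-Au_i\|\big).
 \end{align*}
 We take the infimum over $v$ and add up the $j\leq1/H$ errors, using~\eqref{eq:const}. This gives $\|R_n(H)^jf-R(H)^jf\|\leq CH^{-1}d_n(Cr/H)$ and hence~\eqref{eq:e}.

 Statements~(i) and~(ii) follow by choosing $H=h_n^{\gamma/(1+\alpha)}$ and $H=h_n^{2\gamma/(2+\alpha+2b)}$, respectively.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Nisio semigroups}

Let $E$ be a Polish space and let $X=\Cb(E)$ be as in case (M) with $\kappa\equiv1$. Let $S$ be a convex monotone semigroup on $X$ which preserves constants. Lemma~\ref{lem:convex} with $N\to\infty$ shows that $S(t)(f+c)=S(t)f+c$ for all $c\in\R$. Hence, $S$ is of type $0$, and its resolvents also commute with the addition of constants. We put
\[ \Delta_sf:=|S(s)f-f|+|S(s)(-f)+f|. \]
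By a \emph{transition semigroup} we mean a family $(P_t)_{t\geq0}$ of Borel probability kernels on $E$ with $P_0=\id$ and $P_{s+t}=P_sP_t$ such that $t\mapsto P_tf(x)$ is continuous for all $f\in\Cb(E)$ and $x\in E$.

\begin{theorem}\label{thm:nisio}
 For every $u\in D(A)$, there exist a transition semigroup $(P^u_t)_{t\geq0}$ and bounded Borel functions $c^u_t\geq0$ with $c^u_{s+t}=c^u_s+P^u_sc^u_t$ such that the following holds. Define the affine semigroups $S_u(t)f:=P^u_tf-c^u_t$ and the pointwise suprema
 \[ V_n(t)f:=\sup\big\{S_{u_1}(t_1)\cdots S_{u_n}(t_n)f\colon u_i\in D(A),\ t_i\geq0,\ t_1+\dots+t_n=t\big\}. \]
 Then $S(t)f=\sup_nV_n(t)f$ for all $t\geq0$ and $f\in\Cb(E)$. Moreover, with an absolute constant $C$,
 \begin{equation}\label{eq:nisio}
  0\leq S(t)f-V_{n+1}(t)f\leq C\sup_{s\leq t/\sqrt n}\big(\|S(s)f-f\|+\|S(s)(-f)+f\|\big).
 \end{equation}
 If $S$ is sublinear, then all costs $c^u_t$ vanish.
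\end{theorem}

In particular, $S$ is the smallest monotone semigroup that dominates all $S_u$. The proof combines Theorem~\ref{thm:HY} with a selection argument due to Krylov~\cite{Kr73}. We apply it to curves of measures, in the spirit of~\cite{CaK}, so that no path regularity is needed.

\begin{lemma}\label{lem:select}
 There is a transition semigroup with $P_tf\leq S(t)f$ for all $t\geq0$ and $f\in\Cb(E)$.
\end{lemma}
\begin{proof}
 Let $\M$ be the space of Borel probability measures on $E$ with the weak topology, and write $\mu f:=\int f\,\d\mu$. For $\mu\in\M$, let $\K(\mu)$ be the convex set of all curves $\nu\colon\R_+\to\M$ with $\nu_0=\mu$ and
 \[ \nu_tf\leq\nu_sS(t-s)f\quad\mbox{for all }s\leq t\mbox{ and }f\in\Cb(E). \]
 Let $\mu$ range over a compact set. Tightness of $\{S(t)\colon t\leq T\}$ and the inequality $\nu_tf\leq\mu S(t)f$ show that the measures $\nu_t$ with $t\leq T$ are uniformly tight. Moreover, $|\nu_tf-\nu_sf|\leq\nu_s\Delta_{t-s}f$. The defining conditions are closed, so by the Arzel\`a--Ascoli theorem the union of these sets $\K(\mu)$ is compact in ${\rm C}(\R_+;\M)$.

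 First, we compute the support function of $\K(\mu)$. Let $\G$ be the vector space of all finitely supported maps $g\colon\R_+\to\Cb(E)$, and put $\langle\nu,g\rangle:=\sum_t\nu_tg_t$. For $g$ supported in $\{0=t_0<\dots<t_n\}$, define
 \[ W(g):=g_{t_0}+S(t_1-t_0)\Big(g_{t_1}+S(t_2-t_1)\big(g_{t_2}+\dots+S(t_n-t_{n-1})g_{t_n}\big)\Big). \]
 This does not depend on the choice of the grid, and $W$ is convex with $W(0)=0$. Every $\nu\in\K(\mu)$ satisfies $\langle\nu,g\rangle\leq\mu W(g)$, by backward induction.

 Conversely, consider a linear functional on $\G$ that is dominated by $\mu W$. Its components $\nu_t$ satisfy $\nu_tf\leq\mu S(t)f$. They are therefore positive, normalized and, by Dini's theorem, continuous from above. Hence, they are probability measures, and $\nu_0=\mu$. The choice $g_t=f$ and $g_s=-S(t-s)f$ gives $W(g)=0$, so $\nu\in\K(\mu)$. By the Hahn--Banach theorem and bounded convergence, $\K(\mu)$ is nonempty and
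 \begin{equation}\label{eq:support}
  \max_{\nu\in\K(\mu)}\langle\nu,g\rangle=\lim_{\epsilon\downarrow0}\frac{\mu W(\epsilon g)}{\epsilon}=\int_E\max_{\nu\in\K(\delta_x)}\langle\nu,g\rangle\,\mu(\d x).
 \end{equation}

 Second, we disintegrate the elements of $\K(\mu)$. The set $\K_0:=\bigcup_x\K(\delta_x)$ is closed. Define $\pi\colon\K_0\to E$ by $\nu_0=\delta_{\pi(\nu)}$. Preimages of compact sets under $\pi$ are compact. Thus, the probability measures $\Pi$ on $\K_0$ with $\Pi\circ\pi^{-1}=\mu$ form a compact convex set, and their barycenters form a compact convex subset of $\K(\mu)$. The compact sets $\K(\delta_x)$ depend upper semicontinuously on $x$. Therefore, successive maximization of continuous functionals over them gives Borel maps into the compact sets, and these admit Borel selections, see~\cite[Section~12.1]{SV}. Selecting maximizers of $\langle\cdot,g\rangle$ and using~\eqref{eq:support}, we see that the set of barycenters has the same support function as $\K(\mu)$. Hence, the two sets coincide.

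 Third, let $(\varphi_j)_{j\in\N}$ be an enumeration of the functionals $\nu\mapsto\int_0^\infty e^{-at}\nu_tf\,\d t$, where $a\in\N$ and $f$ ranges over a countable measure-determining subset of $\Cb(E)$. These functionals separate continuous curves. Thus, $(\varphi_1,\varphi_2,\dots)$ has a unique lexicographic maximizer $\nu^\mu$ on $\K(\mu)$. We write $\nu^x:=\nu^{\delta_x}$ and note that $x\mapsto\nu^x$ is Borel. Represent $\nu^\mu$ as the barycenter of a measure $\Pi$ as above. By induction on $j$, we have $\varphi_j(\nu)=\varphi_j(\nu^{\pi(\nu)})$ for $\Pi$-almost every $\nu$, since otherwise $\int\nu^x\,\mu(\d x)\in\K(\mu)$ would be lexicographically larger than $\nu^\mu$. Therefore,
 \[ \nu^\mu=\int_E\nu^x\,\mu(\d x). \]

 Finally, fix $x$ and $s$ and put $\mu:=\nu^x_s$. The shifted curve $\nu^x_{s+\cdot}$ belongs to $\K(\mu)$. By the semigroup law, replacing it with any other element of $\K(\mu)$ produces a curve in $\K(\delta_x)$. Each $\varphi_j$ is a strictly increasing affine function of its value on this tail. Hence, $\nu^x_{s+\cdot}=\nu^\mu$, which means that $\nu^x_{s+t}=\int\nu^y_t\,\nu^x_s(\d y)$. We put $P_t(x,\cdot):=\nu^x_t$.
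\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nisio}]
 First, we construct $S_u$. Fix $u\in D(A)$ and consider the operator $w\mapsto A(u+w)-Au$ on the dense set $D(A)-u$. Its resolvent is
 \[ R^u(\lambda)f=R(\lambda)(f+u-\lambda Au)-u, \]
 which belongs to $\C(1)$ and commutes with the addition of constants. The $k$-fold iterate of $v\mapsto R(\lambda)(v+\lambda g)$ is jointly convex in the starting point and in $g$. For $k\lambda\leq T$, this gives
 \[ R^u(\lambda)^kf\leq\tfrac12R(\lambda)^k(2f)+2\|u\|+T\|Au\|. \]
 Combined with $|R^u(\lambda)^kf|\leq R^u(\lambda)^k(N|f|)/N$ for $N\geq1$, this proves tightness. By Theorem~\ref{thm:HY}, the operator generates a convex monotone semigroup that preserves constants. Let $P^u$ be a transition semigroup dominated by it, as in Lemma~\ref{lem:select}, and define
 \[ c_t^u:=P^u_tu-u-\int_0^tP^u_sAu\,\d s. \]
 Then $c^u_{s+t}=c^u_s+P^u_sc^u_t$.

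 Second, we show that $S_u(t)f\leq S(t)f$. Fix $x\in E$ and put $\phi_f(t):=S_u(t)f(x)$. This function is continuous and grows at most linearly. For $v\in D(A)$, domination and bounded convergence show that the upper right Dini derivative of $t\mapsto P^u_t(v-u)(x)$ is at most $P^u_t(Av-Au)(x)$. For $v=R(\lambda)f$, we obtain
 \[ D^+\phi_v(t)\leq P^u_tAv(x)=\frac{\phi_v(t)-\phi_f(t)}{\lambda}. \]
 Integration gives $\phi_v(t)\geq\E[\phi_f(t+\tau)]$, where $\tau$ is exponentially distributed with mean $\lambda$. Now let $\lambda=t/n$, let $\tau_1,\dots,\tau_n$ be independent copies of $\tau$, and put $\Gamma:=\tau_1+\dots+\tau_n$. Iteration yields $R(t/n)^nf(x)\geq\E[\phi_f(\Gamma)]$. Since $\E|\Gamma-t|\leq t/\sqrt n$, formula~\eqref{eq:exp} implies $S(t)f(x)\geq\phi_f(t)$.

 It follows that $c^u_t\geq0$ and $V_n(t)f\leq S(t)f$. If $S$ is sublinear, then applying $S_u(t)\leq S(t)$ to $Nf$ and letting $N\to\infty$ gives $P^u_t\leq S(t)$. In this case, $D^+P^u_tu\leq P^u_tAu$ pointwise, and thus $c^u_t=0$.

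 Third, we show that the supremum reaches $S(t)f$. Keep $\lambda=t/n$ and put $v_j:=R(\lambda)^jf$. Since $v_{j-1}=v_j-\lambda Av_j$,
 \[ \E\big[S_{v_j}(\tau)v_{j-1}\big]=v_j+\E\Big[\int_0^\tau P_s^{v_j}Av_j\,\d s-\lambda P_\tau^{v_j}Av_j\Big]=v_j. \]
 The operators are affine, so
 \begin{equation}\label{eq:rep}
  R(t/n)^nf=\E[\Phi f]\quad\mbox{with}\quad\Phi:=S_{v_n}(\tau_n)\cdots S_{v_1}(\tau_1).
 \end{equation}
 Write $\Phi=\Phi'\Phi''$, where $\Phi'$ is the part of total duration $\min\{\Gamma,t\}$, and denote by $P'$ the linear part of $\Phi'$. Put $s:=|\Gamma-t|$. If $\Gamma\geq t$, then $\Phi''f\leq S(s)f\leq f+\Delta_sf$. If $\Gamma<t$, we append the factor $S_u(s)$ with $u=0$. It is linear, so $f\leq S_0(s)f+\Delta_sf$. In both cases,
 \begin{equation}\label{eq:cut}
  \Phi f\leq V_{n+1}(t)f+P'\Delta_sf.
 \end{equation}
 The function $\eta(s):=\sup_{r\leq s}(\|S(r)f-f\|+\|S(r)(-f)+f\|)$ is nondecreasing and subadditive. Hence, $\E[\eta(|\Gamma-t|)]\leq2\eta(t/\sqrt n)$. Inequality~\eqref{eq:nisio} now follows from~\eqref{eq:rep}, \eqref{eq:cut} and~\eqref{eq:euler}, where we may assume $t=1$ by rescaling time.

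 For general $f$, the modulus $\eta$ need not vanish at zero, and we argue pointwise. Equation~\eqref{eq:rep} gives $\E[-\Phi0]\leq2\|f\|$. Since $\Phi0\leq\Phi'0$, for every $N\geq1$ we have
 \[ NP'\Delta_sf=\Phi'(N\Delta_sf)-\Phi'0\leq\sup_{r\leq t}S(r)(N\Delta_sf)-\Phi0. \]
 The supremum is bounded by $4N\|f\|$. By tightness, it tends to zero pointwise as $s\to0$. Taking expectations in~\eqref{eq:cut} and letting $n\to\infty$, we obtain $S(t)f\leq\sup_nV_n(t)f+2\|f\|/N$. It remains to let $N\to\infty$.
\end{proof}

\subsection{HJB equations}

Let $S$ be the semigroup on $\Cb(\R^d)$ from~\cite[Example~4.4]{BJKL} with constant coefficients. For $f\in\Cb^\infty$, its generator is
\[ Af=F(Df,D^2f):=\sup_{(\sigma,m)\in\Lambda}\big(\tfrac12\operatorname{tr}(\sigma^2D^2f)+m\cdot Df\big), \]
where $\Lambda$ is bounded. Theorem~\ref{thm:HY} identifies the whole domain. For $u,g\in\Cb(\R^d)$, we have $u\in D(A)$ and $Au=g$ if and only if $u$ is a viscosity solution of $F(Du,D^2u)=g$.

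Indeed, let $u\in D(A)$ and $f\in\Cb^\infty$. If $u-f$ has a global maximum at $x$, then monotonicity gives $Au(x)\leq Af(x)$, and the reverse inequality holds at a global minimum. Thus, $u$ is a viscosity solution with $g=Au$. Conversely, if $u$ is a viscosity solution, then $u$ and $R(1)(u-g)$ are bounded continuous viscosity solutions of $v-F(Dv,D^2v)=u-g$. They coincide by the usual doubling of variables, see~\cite{CIL}, so $u\in D(A)$ and $Au=g$. The domain thus contains nonsmooth functions in general.

\subsection{Lipschitz perturbations}

In case (N), let $A$ generate a convex monotone semigroup of type $\omega$. Let $G\colon X\to X$ be convex and $K$-Lipschitz with $G0=0$, and suppose that $\id+hG$ is monotone for small $h>0$. Then $A+G$, defined on $D(A)$, generates a convex monotone semigroup of type $\omega+K$, which is given by
\[ \lim_{n\to\infty}\big(S(\tfrac tn)(\id+\tfrac tnG)\big)^nf. \]
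To see this, consider the scheme $I_n:=S(h_n)(\id+h_nG)$. Lemma~\ref{lem:convex} gives $A_nu\to Au+Gu$ for $u\in D(A)$. For small $\lambda$, the equation $u=R(\lambda)(f+\lambda Gu)$ is solvable by the contraction principle, so $\id-\lambda(A+G)$ is surjective. Theorem~\ref{thm:cher} yields convergence to a semigroup whose generator extends $A+G$. By injectivity, it equals $A+G$.

\subsection{Failure without convexity}

On ${\rm C}([0,1])$ with the supremum norm, define
\[ T(t)f:=\min\big\{f,\ \max\{\max f-t,\ \min f\}\big\}. \]
These operators form a semigroup, are monotone, commute with the addition of constants and satisfy $T(t)0=0$. Hence, they are contractions. Moreover, $\|T(t)f-f\|\leq t$. If $f$ is not constant, then $(T(h)f-f)/h$ converges pointwise to $-1$ on the set of maximizers of $f$ and to $0$ elsewhere. This limit is discontinuous. The domain of the generator therefore consists of the constants only, and the distinct semigroups $(T(t))_{t\geq0}$ and $(T(2t))_{t\geq0}$ have the same generator.

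\appendix

\section{Basic convexity estimates}
\label{app}

\begin{lemma}\label{lem:convex}
 Let $\Phi\colon X\to X$ be convex with $\Phi0=0$, let $u,g\in X$, and put $z:=\Phi(2u)-2\Phi u\geq0$. For all $\epsilon\in(0,1]$ and $N\geq2$,
 \[ -\frac{\Phi(-Ng)+z}{N}\leq\frac{\Phi(u+\epsilon g)-\Phi u}{\epsilon}\leq\frac{\Phi(Ng)+z}{N}. \]
 If $\Phi\in\C(L)$, then $\|z\|\leq2L\|u\|$.
\end{lemma}
\begin{proof}
 The difference quotient is nondecreasing in $\epsilon$, so it is at most its value at $\epsilon=N/2$. Since $\Phi(u+\frac N2g)\leq\frac12\Phi(2u)+\frac12\Phi(Ng)$, this gives the upper bound. The lower bound follows from the upper bound for $-g$ and $\Phi(u+\epsilon g)-\Phi u\geq\Phi u-\Phi(u-\epsilon g)$. The last claim is clear.
\end{proof}

\begin{corollary}\label{cor:tight}
 The following statements hold:
 \begin{enumerate}
  \item Every $\Phi\in\C(L)$ satisfies $-\Phi(-f)\leq\Phi f$, $|\Phi f|\leq\Phi|f|$ and $\|(\Phi f-\Phi g)^+\|\leq L\|(f-g)^+\|$.
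  \item A tight subset of $\C(L)$ is uniformly equicontinuous on bounded sets. That is, for all $p\in\P$ and $r,\epsilon>0$, there exist $q\in\P$ and $\delta>0$ such that every member satisfies $p(\Phi f-\Phi g)\leq\epsilon$ whenever $\|f\|,\|g\|\leq r$ and $q(f-g)\leq\delta$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 The first inequality in~(i) follows from convexity, the second from the first and monotonicity, and the third from $\Phi f\leq\Phi(g+(f-g)^+)$. By Lemma~\ref{lem:convex},
 \[ p(\Phi f-\Phi g)\leq\frac{p(\Phi(N|f-g|))+2Lr}{N}. \]
 To obtain~(ii), choose $N$ large and then use tightness on the ball of radius $2Nr$.
\end{proof}

\begin{lemma}\label{lem:fixed}
 Let $\Psi_n\colon X\to X$ be contractions in norm with a common constant $\theta<1$. Suppose that $(\Psi_nv_n)$ converges whenever $(v_n)$ converges. Then the fixed points of the maps $\Psi_n$ converge.
\end{lemma}
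\begin{proof}
 For each $k$, the sequence $(\Psi_n^k0)_n$ converges. Its $n$-th term lies within $\theta^k(1-\theta)^{-1}\sup_m\|\Psi_m0\|$ of the fixed point of $\Psi_n$ in norm. Hence, the fixed points form a Cauchy sequence.
\end{proof}

\end{document}
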